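\documentclass{llncs}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\newtheorem{fact}[lemma]{Fact}

\title{Nodes of in- and out-degree $k$ in minimally $k$-connected~digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\def \empt {\emptyset}
\def \sem  {\setminus}
\def \subs {\subseteq}
\def \si   {\sigma}
\def \Ga   {\Gamma}
\def \bN   {\bar{N}}

\begin{abstract}
We determine for which $k$ every minimally $k$-connected digraph has a node whose in-degree and out-degree
both equal $k$. Mader conjectured that this is so for all $k$, and proved it for $k=2$ \cite{M02}.
We show that the conjecture holds for $k \leq 4$ and fails for every $k \geq 5$.
The same counting argument shows that for $k \geq 2$ at least $2n/(k^2+2k+2)$ of the $n$ nodes have out-degree $k$.
This improves Mader's bound of order $\sqrt{n}$, and is best possible up to a constant factor.
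\end{abstract}

\section{Introduction}

A digraph on $n>k$ nodes is {\bf $k$-connected} if it stays strongly connected whenever fewer than $k$ nodes are deleted.
It is {\bf minimally $k$-connected} if, in addition, deleting any arc destroys this property.
Our digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed.
All in-degrees and out-degrees in a $k$-connected digraph are at least $k$;
a node for which both equal $k$ is called a {\bf $k$-node}.
The subject of this paper is the following conjecture, see \cite{M79,M02}.

\begin{center} \fbox{\begin{minipage}{0.965\textwidth} \noindent
\underline{\sc Mader's Conjecture} \\
Every minimally $k$-connected digraph has a $k$-node.
\end{minipage}}\end{center}

The two closest analogues of this statement are classical theorems.
Halin \cite{Halin} proved that every minimally $k$-connected undirected graph has a node of degree $k$,
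and by Mader \cite{M72,M79b} more than $\frac{k-1}{2k-1}n$ of its nodes have this degree.
Mader \cite{M74} also proved that every minimally $k$-{\em arc}-connected digraph has a $k$-node,
which gives the case $k=1$ of the conjecture.

Much less is known about node-connectivity in digraphs.
Kameda \cite{Kameda} showed that some node has in-degree $k$ or out-degree $k$.
Mader \cite{M85} showed that at least $k$ nodes have out-degree $k$, and that the arcs whose tail has out-degree $>k$
and whose head has in-degree $>k$ contain no alternating cycle.
The latter theorem became a standard tool in network design, e.g., in \cite{CT00}.
In \cite{M02} he raised the bound on the number of nodes of out-degree $k$ to $k+1$,
and to $\Omega(\sqrt{n})$ for fixed $k \geq 2$, and proved the conjecture for $k=2$.
To our knowledge, it has remained open for every $k \geq 3$. Table~1 compares these results with ours.

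\begin{table}[htbp] \small
\begin{center}
\begin{tabular}{|l||l|l|} \hline
                                  & {\em Previous results}                 & {\em This paper}
\\\hline\hline
A $k$-node must exist             & for $k \leq 2$ \cite{M74,M02}          & if and only if $k \leq 4$
\\\hline
Nodes of out-degree $k \geq 2$    & at least $k+1$ \cite{M02}              & at least $2n/(k^2+2k+2)$ \\
                                  & $\Omega(\sqrt{n})$ for fixed $k$ \cite{M02} & can be $<4n/k^2$ if $k \geq 4$
\\\hline
\end{tabular}
\newline
\caption{\small Nodes of small degree in minimally $k$-connected digraphs on $n$ nodes.}
\end{center}
\vspace*{-0.5cm}
\end{table}

Our main result settles the conjecture for every value of $k$.

\begin{theorem} \label{t:main}
If $k \leq 4$ then every minimally $k$-connected digraph has a $k$-node.
For every $k \geq 5$ there is a minimally $k$-connected digraph with no $k$-node.
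\end{theorem}

Although the nodes of out-degree $k$ may be disjoint from those of in-degree $k$, there are always linearly many of each kind.
By reversing the arcs, it is enough to state this for out-degrees.

\begin{theorem} \label{t:linear}
For $k \geq 2$, every minimally $k$-connected digraph on $n$ nodes has at least $2n/(k^2+2k+2)$ nodes of out-degree $k$.
For every $k \geq 4$ there are arbitrarily large such digraphs with fewer than $4n/k^2$ nodes of out-degree $k$.
\end{theorem}

The assumption $k \geq 2$ is needed, as a bidirected path shows.

The idea behind the positive results comes from Nutov's $(4+\epsilon)$-appro\-xi\-ma\-tion
for minimum cost $k$-connected subgraphs \cite{N}, which builds on the work of Cheriyan and V\'egh \cite{CV}.
Nutov treats separately the deficient sets that lie inside an {\em area} $V \sem R$.
He then grows $R$ into a nested sequence by absorbing small deficient sets,
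and bounds the total cost along the sequence by a telescoping sum.
We use this scheme to count arcs instead of costs.
Our area consists of the nodes that have in-degree $k$ and larger out-degree.
The degrees force many arcs to leave the area, and minimality must explain each of them by a set with exactly $k$ neighbors.
A telescoping sum bounds the number of arcs explained by sets that are not contained in the area.
Sets inside the area can explain enough of the remaining arcs only when $k \geq 5$,
and these sets are the building blocks of our counterexamples.

The proofs use no outside result except Menger's theorem.
The uncrossing lemmas in Section~\ref{s:tight} are of a standard kind;
arguments like these go back to Mader \cite{M72,M85}, see also Jord\'an \cite{J95}.
For further background see the survey \cite{M96} and the book \cite{BG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tight sets and minimal $k$-connectivity} \label{s:tight}
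%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $D=(V,E)$ be a digraph on $n>k$ nodes.
For $X \subs V$ let $N(X)$ be the set of {\bf out-neighbors} of $X$, namely, the nodes outside $X$ that receive an arc from $X$,
and let $\nu(X)=|N(X)|$. The set $\bN(X)$ of {\bf in-neighbors} is defined symmetrically.
We write $d^+(v)$ for the out-degree of $v$.

\begin{fact} \label{f:nu}
Let $X,Y \subs V$.
\begin{itemize}
\item[{\em (a)}]
$\nu(X)+\nu(Y) \geq \nu(X \cap Y)+\nu(X \cup Y)$,
and the inequality is strict if some node of $N(X) \cap N(Y)$ is not in $N(X \cap Y)$.
\item[{\em (b)}]
If $\nu(Y)=k \leq \nu(X \cap Y)$ then $\nu(X \cup Y) \leq \nu(X)$.
\item[{\em (c)}]
$D$ is $k$-connected if and only if $\nu(A) \geq k$ whenever $1 \leq |A| \leq n-k$.
\end{itemize}
\end{fact}

Part (a) is verified by comparing the contributions of a single node to the two sides, and (b) follows from (a).
For (c), note that a separator with fewer than $k$ nodes can be enlarged to a separator with exactly $k-1$ nodes, since $n>k$.

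\begin{definition}
Let $D$ be $k$-connected. A set $X$ is {\bf tight} if $1 \leq |X| \leq n-k$ and $\nu(X)=k$.
An arc $uv$ is {\bf private} for a tight set $X$ if $u \in X$, $v \notin X$, and no other arc goes from $X$ to $v$.
A set $Z$ is {\bf co-tight} if it is tight in the reverse of $D$;
an arc $uv$ is {\bf private} for a co-tight set $Z$ if $v \in Z$, $u \notin Z$, and no other arc goes from $u$ to $Z$.
\end{definition}

By Fact~\ref{f:nu}, any tight sets $X,Y$ satisfy
\begin{equation} \label{e:uncross}
X \cap Y \neq \empt \mbox{ and } |X \cup Y| \leq n-k \ \ \Longrightarrow \ \ X \cap Y \mbox{ and } X \cup Y \mbox{ are tight.}
\end{equation}
By Fact~\ref{f:nu}(c), deleting an arc destroys $k$-connectivity if and only if the arc is private for some tight set.
By symmetry, this happens if and only if it is private for some co-tight set.
The next lemma lets us pass from one kind of set to the other.

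\begin{lemma} \label{l:transfer}
Let $D$ be $k$-connected and let $uv$ be private for a co-tight set $Z$.
\begin{itemize}
\item[{\em (a)}]
The arc $uv$ is private for a tight set of size $n-k+1-|Z|$.
\item[{\em (b)}]
If $X$ is a tight set containing $u$, and at least $k$ nodes of $Z \cup \bN(Z)$ lie outside $X$,
then $uv$ is private for a tight subset of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y=(V \sem (Z \cup \bN(Z))) \cup \{u\}$. Then $|Y|=n-k+1-|Z|$, and $uv$ is the only arc from $Y$ to $Z$.
Hence $N(Y) \subs (\bN(Z) \sem \{u\}) \cup \{v\}$, so $Y$ is tight and $uv$ is private for $Y$. This proves (a).
In (b) we have $V \sem (X \cup Y)=(Z \cup \bN(Z)) \sem X$, so $|X \cup Y| \leq n-k$.
As $u \in X \cap Y$, the set $X \cap Y$ is tight by (\ref{e:uncross}), and $uv$ is private for it.
\qed
\end{proof}

An arc is {\bf heavy} if its tail has out-degree $>k$ and its head has in-degree $>k$.
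Any other arc is private for a singleton. Thus
{\em a $k$-connected digraph is minimally $k$-connected if and only if every heavy arc is private for a tight or a co-tight set.}

Until the end of Section~\ref{s:count}, let $D$ be minimally $k$-connected and let $F$ be its set of heavy arcs.

\begin{definition}
Let $s \geq 0$ be the least integer such that every arc in $F$ is private for a tight or a co-tight set of size at most $s$.
A set is {\bf small} if its size is at most $s$.
Let $F^+$ be the set of heavy arcs that are private for a small tight set,
and $F^-$ the set of those that are private for a small co-tight set.
A node is {\bf exposed} if it has out-degree $>k$ and lies in no small tight set.
\end{definition}

We have $F=F^+ \cup F^-$. Reversing $D$ preserves $s$ and interchanges the roles of $F^+$ and $F^-$.
Lemma~\ref{l:transfer}(a) gives $2s \leq n-k+1$, so (\ref{e:uncross}) applies to any two intersecting small tight sets.
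In particular, if a node $u$ lies in some small tight set,
then there is a unique inclusion minimal such set, which we denote by $M_u$.

\begin{lemma} \label{l:tail}
Let $uv \in F^+$. Then $uv$ is private for $M_u$, it is the only arc in $F^+$ with tail $u$, and $M_u \sem \{u\}$ is tight.
In particular, $|M_w|<|M_u|$ for all $w \in M_u \sem \{u\}$.
\end{lemma}
\begin{proof}
Suppose that $u$ is the tail of $j \geq 1$ arcs in $F^+$.
Each of them is private for a set containing $M_u$, and hence for $M_u$.
Thus $\nu(M_u \sem \{u\}) \leq k-j+1$.
The set $M_u \sem \{u\}$ is nonempty since $d^+(u)>k$. So $j=1$ and this set is tight.
\qed
\end{proof}

Symmetrically, distinct arcs in $F^-$ have distinct heads.

\begin{lemma} \label{l:top}
If $F \neq \empt$ and $F^+ \cap F^-=\empt$, then $D$ or its reverse has an exposed node.
\end{lemma}
\begin{proof}
By the choice of $s$, some heavy arc $uv$ is private for a set $Z$ of size exactly $s$.
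Reversing $D$ if needed, assume that $Z$ is co-tight, so $uv \in F^-$.
The set $Z \cup \bN(Z)$ has $s+k$ nodes. If $u$ were in a small tight set,
then Lemma~\ref{l:transfer}(b) would give $uv \in F^+$. Hence $u$ is exposed.
\qed
\end{proof}

We now partition $V$ into three sets.
\begin{itemize}
\item
$L$ is the set of nodes of out-degree $k$. The set of $k$-nodes is denoted by $K$, so $K \subs L$.
\item
$U$ is the set of nodes of out-degree $>k$ and in-degree $k$. We call $U$ the {\bf area}.
\item
$W$ is the set of nodes of out-degree $>k$ and in-degree $>k$.
\end{itemize}
Note that no heavy arc has its head in $U$. With $e(L,U)$ denoting the number of arcs from $L$ to $U$, put
$$
\si=e(L,U)+\sum_{w \in W} d^+(w) \ .
$$

\begin{lemma} \label{l:lower}
$|F| \geq |U|+\si-k|K|$.
\end{lemma}
\begin{proof}
At least $(k+1)|U|+\sum_{w \in W} d^+(w)$ arcs have their tail in $U \cup W$.
Those of them that are not heavy have their head in $U \cup K$, so their number is at most $k|U|+k|K|-e(L,U)$.
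\qed
\end{proof}

The positive parts of Theorems \ref{t:main} and \ref{t:linear} are obtained by comparing this lower bound
with the following upper bounds, which are proved in the next section.

\begin{theorem} \label{t:count}
Let $D$ be a minimally $k$-connected digraph.
\begin{itemize}
\item[{\em (i)}]
If $k \geq 2$ then $(k+2)|F^+| \leq k|U|+2\si+(k-2)|W|$.
\item[{\em (ii)}]
If $k \leq 4$ and $K=\empt$ then $2|F^+| \leq |U|+\si$, and the inequality is strict if $D$ has an exposed node.
\end{itemize}
\end{theorem}

To deduce the first part of Theorem~\ref{t:main}, suppose that $k \leq 4$ and $K=\empt$.
Then $U \cup W \neq \empt$, since if all out-degrees are $k$ then so are all in-degrees.
By Lemma~\ref{l:lower}, $|F| \geq |U|+\si>0$.
Applying part (ii) and Lemma~\ref{l:lower} to $D$ and to its reverse, we get $2|F^+| \leq |F|$ and $2|F^-| \leq |F|$.
As $F=F^+ \cup F^-$, both are equalities and $F^+ \cap F^-=\empt$.
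But then neither $D$ nor its reverse has an exposed node, contradicting Lemma~\ref{l:top}.

To deduce the first part of Theorem~\ref{t:linear}, note that $|F^-| \leq |W|+|L|-|K|$,
since the arcs in $F^-$ have distinct heads, all of in-degree $>k$. By Lemma~\ref{l:lower},
$$
|F^+| \geq |F|-|F^-| \geq |U|+\si-|W|-k|L| \ .
$$
Substituting this in part (i), and using $\si \geq (k+1)|W|$ and $k \geq 2$, we obtain
$$
k(k+2)|L| \geq 2|U|+k\si-2k|W| \geq 2|U|+k(k-1)|W| \geq 2(n-|L|) \ .
$$
Hence $|L| \geq 2n/(k^2+2k+2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting private arcs (Theorem~\ref{t:count})} \label{s:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T$ be the set of tails of the arcs in $F^+$.
By Lemma~\ref{l:tail}, each $u \in T$ is the tail of exactly one such arc, so $|T|=|F^+|$.
Denote the head of this arc by $h(u)$; then $h(u) \in N(M_u) \sem U$.
We split $T$ according to the position of $u$ and $M_u$ relative to the area:
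$$
T_0=\{u \in T: M_u \subs U\} \ , \ \ \ \ \ T_1=(T \cap U) \sem T_0 \ , \ \ \ \ \ T_2=T \cap W \ .
$$

We start with the sets inside the area.
A {\bf core} is an inclusion minimal small tight set contained in $U$. Let $c$ be the number of cores.
The cores are pairwise disjoint by (\ref{e:uncross}), and they avoid $T$ by Lemma~\ref{l:tail}.
Each core has at least two nodes, since the nodes of $U$ have out-degree $>k$. Therefore
\begin{equation} \label{e:area}
|T_0|+|T_1|+2c \leq |U| \ ,
\end{equation}
with strict inequality if $U$ contains an exposed node.

\begin{lemma} \label{l:core}
$|T_0| \leq kc$. If $k \leq 4$ and $K=\empt$ then $|T_0| \leq 2c$.
\end{lemma}
\begin{proof}
For every $u \in T_0$ the set $M_u$ contains a core.
Fix a core $C$ for which $T_C=\{u \in T_0: C \subs M_u\}$ is nonempty.
It suffices to prove that $|T_C| \leq k$, and that $|T_C| \leq 2$ under the additional assumptions.

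We first show that $h$ is injective on $T_C$. Suppose that $h(u)=h(w)=v$ for distinct $u,w \in T_C$.
Since $wv$ is private for $M_w$ we have $u \notin M_w$, and since $uv$ is private for $M_u$ we get $v \notin N(M_u \cap M_w)$.
So the inequality in Fact~\ref{f:nu}(a) is strict for $M_u$ and $M_w$.
This contradicts (\ref{e:uncross}), as both sets contain $C$.

Let $X=\bigcup_{u \in T_C} M_u$, so $X \subs U$.
Adding the sets $M_u$ one at a time and applying Fact~\ref{f:nu}(b), we get $\nu(X) \leq k$.
The set $H=N(X) \sem U$ contains $h(T_C)$, hence $|T_C| \leq |H| \leq k$.

Now let $k \leq 4$ and $K=\empt$, and suppose that $|H| \geq 3$. We count the arcs leaving $X$.
At least $k$ arcs enter $X$, by Menger's theorem, and every node of $X$ has larger out-degree than in-degree.
So at least $|X|+k$ arcs leave $X$.
Since $K=\empt$, all arcs from $X$ to $H$ are heavy. Thus the arcs leaving $X$ are of three kinds.
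\begin{itemize}
\item
Arcs with head in $U$. There are at most $k(k-|H|)$ of them.
\item
Arcs in $F^+$. There are at most $|T \cap X| \leq |X|-2c_X$ of them, where $c_X \geq 1$ is the number of cores contained in $X$.
\item
Arcs in $F^- \sem F^+$. Their number $g$ is at most $|H|$, as their heads are distinct.
\end{itemize}
It follows that
$$
|H| \geq g \geq 2c_X+k-k(k-|H|) \ .
$$
This is impossible if $|H|=k$. Hence $k=4$ and $|H|=3$, and then $c_X=1$ and $g \geq 2$.

Every $u \in X$ satisfies $M_u \subs X$. As $C$ is the only core in $X$, we get $T \cap X=T_C$.
So each node of $H$ receives from $X$ at most one arc of $F^+$, and at most two arcs in total.
Take an arc $uv \in F^- \sem F^+$ leaving $X$, and a co-tight set $Z$ for which it is private.
The node $v$ has at least $k-1$ in-neighbors outside $X$.
Together with $v$, they are at least $k$ nodes of $Z \cup \bN(Z)$ outside $M_u$.
Lemma~\ref{l:transfer}(b) now gives $uv \in F^+$, a contradiction.
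\qed
\end{proof}

For the sets that are not contained in the area we follow the scheme of \cite{N}.
We start from a set outside the area and let it absorb the sets $M_u$, from the smallest to the largest.

\medskip

\begin{algorithm}[H]
\caption{{\sc Nested-Sets$(D)$}}
\label{alg:NS}
let $R_0$ be the set of nodes outside $U \cup T_2$ that lie in some small tight set \\
list $T_1 \cup T_2$ as $u_1,\ldots,u_\ell$ so that $|M_{u_1}| \leq \cdots \leq |M_{u_\ell}|$ \\
\For{$i=1$ to $\ell$}
{
$R_i \gets R_{i-1} \cup M_{u_i}$
}
\end{algorithm}

\medskip

The quantity that telescopes is $\phi_i=|N(R_i) \cap U|$, the number of out-neighbors that $R_i$ has in the area.

\begin{lemma} \label{l:step}
If $u_i \in T_2$ then $\phi_i \leq \phi_{i-1}+k-1$. If $u_i \in T_1$ then $\phi_i \leq \phi_{i-1}-1$.
\end{lemma}
\begin{proof}
Write $u=u_i$ and $M=M_u$. We have $N(R_i) \subs N(R_{i-1}) \cup N(M)$, and of the $k$ nodes in $N(M)$, the node $h(u)$ is not in $U$.
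This proves the first statement.

Let $u \in T_1$ and put $Y=M \cap R_{i-1}$. A node $w \in M \sem U$ either belongs to $R_0$, or belongs to $T_2$;
in the latter case it precedes $u$ in the list, by Lemma~\ref{l:tail}.
Hence $M \sem U \subs Y$. In particular $Y \neq \empt$, since $u \notin T_0$, and so $\nu(Y) \geq k=\nu(M)$.
As $N(Y) \subs M \cup N(M)$, this gives
$$
|N(Y) \cap M| \geq |N(M) \sem N(Y)| \ .
$$
Every node of $N(Y) \cap M$ lies in $U \sem R_{i-1}$, so it is counted in $\phi_{i-1}$ but not in $\phi_i$.
Every node counted in $\phi_i$ but not in $\phi_{i-1}$ lies in $N(M) \sem N(Y)$.
It remains to find a node of $N(M) \sem N(Y)$ that is not in $U$.
We have $u \notin R_0$ since $u \in U$, and $u \notin M_{u_j}$ for $j<i$ by Lemma~\ref{l:tail}. Thus $u \notin Y$.
Since $u$ is the only node of $M$ with an arc to $h(u)$, the node $h(u)$ is as required.
\qed
\end{proof}

\begin{corollary} \label{c:tel}
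$|T_1|+2|T_2| \leq \si$, with strict inequality if $W$ contains an exposed node.
\end{corollary}
\begin{proof}
Adding up the inequalities of Lemma~\ref{l:step}, we find that
$$
|T_1|-(k-1)|T_2| \leq \sum_{i=1}^\ell (\phi_{i-1}-\phi_i) = \phi_0-\phi_\ell \leq e(L,U)+\sum_{w \in W \cap R_0} d^+(w) \ .
$$
Add to this the inequality $(k+1)|T_2| \leq \sum_{w \in T_2} d^+(w)$.
The sets $W \cap R_0$ and $T_2$ are disjoint and contain no exposed node, so both claims follow.
\qed
\end{proof}

We can now prove Theorem~\ref{t:count}.
For part (i), use $|T_0| \leq kc$, then (\ref{e:area}) and Corollary~\ref{c:tel}:
\begin{eqnarray*}
(k+2)|T| & \leq & k(|T_0|+|T_1|+2c)+2(|T_1|+2|T_2|)+(k-2)|T_2| \\
         & \leq & k|U|+2\si+(k-2)|W| \ .
\end{eqnarray*}
For part (ii), use $|T_0| \leq 2c$ in the same way:
$$
2|T| \leq (|T_0|+|T_1|+2c)+(|T_1|+2|T_2|) \leq |U|+\si \ .
$$
An exposed node lies in $U$ or in $W$, and in either case it makes the last inequality strict.

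%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the examples (Theorems \ref{t:main} and \ref{t:linear})} \label{s:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The assumption $k \leq 4$ was used only to show that a core accounts for at most two private arcs.
In the following configuration a core with two nodes accounts for $k-2$ of them.

\begin{definition}
A {\bf block} is a set $B$ of $k$ nodes with all $k(k-1)$ arcs between them.
Two of its nodes are {\bf twins} and the other $k-2$ are {\bf ports}.
It has $k$ in-neighbors, called {\bf feeders}, and $k$ out-neighbors, of which two are {\bf collectors} and $k-2$ are {\bf targets}.
The arcs entering and leaving $B$ are exactly the following:
\begin{itemize}
\item
a perfect matching from the feeders to $B$;
\item
a perfect matching from the ports to the targets;
\item
an arc from each twin to each collector, and from each port to one collector.
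\end{itemize}
\end{definition}

The nodes of a block have in-degree $k$ and out-degree $k+1$, and the two collectors together receive $k+2$ arcs from it.
The arc from a port to its target is the only arc from $B$ to that target.
There are perfect matchings from $\bN(B)$ to $B$ and from $B$ to $N(B)$, and therefore
\begin{equation} \label{e:block}
|N(A)| \geq k \ \mbox{ and } \ |\bN(A)| \geq k \ \ \ \ \mbox{ for all } \empt \neq A \subs B \ .
\end{equation}

Each of our counterexamples has a {\bf mirror}:
an involution $v \mapsto v'$ on the nodes such that $uv$ is an arc if and only if $v'u'$ is an arc.
The nodes are divided into a set $P$ and its image $P'$, and we will verify three properties.
\begin{itemize}
\item[(P1)] Every node of $P$ has in-degree $k$ and out-degree $>k$.
\item[(P2)] Every arc from $P$ to $P'$, or its mirror image, is the only arc to its head from some set $X$
            with $|X| \leq n-k$ and $\nu(X)=k$.
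\item[(P3)] The digraph is $k$-connected.
\end{itemize}
By (P1) and the mirror, there is no $k$-node and the heavy arcs are exactly the arcs from $P$ to $P'$.
By (P2) and (P3), each heavy arc is private for a tight or a co-tight set, so the digraph is minimally $k$-connected.

\subsection{The case $k \geq 6$}

Connectivity will follow from the next lemma.

\begin{lemma} \label{l:order}
Let the nodes of a digraph be partitioned into a sequence of at least $2k$ pieces,
such that every nonempty subset of a piece has at least $k$ out-neighbors and at least $k$ in-neighbors.
Suppose that the first $k$ and the last $k$ pieces are single nodes,
that all $k^2$ arcs from the last $k$ to the first $k$ are present,
and that every other arc between distinct pieces goes forward.
Then the digraph is $k$-connected.
\end{lemma}
\begin{proof}
Delete fewer than $k$ nodes, and let $A$ be the set of nodes reachable from a remaining node $v$.
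Let $A_0$ be the intersection of $A$ with the last piece that it meets.
If this piece were not among the last $k$, then $A_0$ would have an undeleted out-neighbor in the same or a later piece,
which is impossible. So $v$ reaches one of the last $k$ pieces.
Symmetrically, every remaining node is reachable from one of the first $k$ pieces.
The $k^2$ backward arcs join these paths.
\qed
\end{proof}

For $k \geq 4$ and $m \geq 1$ we define a digraph $H_m$, in which the targets of the blocks are left unspecified.
It consists of {\bf hubs} $x_1,\ldots,x_{k+3m}$ and of $2m$ blocks. For each $r \in \{k+3,k+6,\ldots,k+3m\}$:
\begin{itemize}
\item
for $i=r-2$ and $i=r-1$ there is a block $B_i$ with feeders $x_{i-k},\ldots,x_{i-1}$,
whose collectors are $x_i$, which receives $k$ arcs, and $x_r$, which receives two;
\item
the hub $x_r$ also receives an arc from each of the $k-4$ hubs preceding it.
\end{itemize}
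All nodes other than $x_1,\ldots,x_k$ have in-degree $k$.
If the hubs are listed by index and each block $B_i$ is placed just before $x_i$, then all arcs between these pieces go forward.
A hub $x_i$ sends at most one arc for each of the indices $i+1,\ldots,i+k$, so its out-degree is at most $k$.
Let the {\bf need} of a hub be $k+1$ minus its out-degree in $H_m$. The total need is
\begin{equation} \label{e:need}
(k+1)(k+3m)-(3k-4)m=k(k+1)+7m \ .
\end{equation}
Write a list in which each hub appears consecutively as many times as its need.
If this list is dealt cyclically to at least $k+1$ recipients, then no recipient gets the same hub twice.

Let $k \geq 6$ and $m=k(k+1)$, so that the list has length $8m$.
Deal it to the $2m$ blocks. Each block $B$ gets $4 \leq k-2$ distinct hubs; extend them arbitrarily to a set $S_B$ of $k-2$ hubs.
Let $P$ be the node set of $H_m$, and take a reversed copy of $H_m$ on a disjoint set $P'$.
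Let the targets of each block $B$ of $H_m$ be the nodes $x'$ with $x \in S_B$, and add the mirror images of the resulting arcs.
Finally, add the arcs $x'_ix_j$ for all $i,j \leq k$.

Each hub $x$ has gained one out-going arc for every block $B$ with $x \in S_B$, and this covers its need. Thus (P1) holds.
The arcs from $P$ to $P'$ are the arcs from ports to targets and their mirror images, so (P2) holds with $X$ a block.
For (P3), list the pieces of $P$ as above, followed by their images in the opposite order,
and apply (\ref{e:block}) and Lemma~\ref{l:order}.

The same digraph $H_m$ gives the second part of Theorem~\ref{t:linear}.
Let $k \geq 4$, let $m$ be a multiple of $k$, and put $q=k+1+7m/k$.
Add to $H_m$ nodes $z_1,\ldots,z_q$ and $y_1,\ldots,y_k$, all arcs $z_iy_j$, and all arcs $y_ix_j$ with $j \leq k$.
Give every block the targets $y_1,\ldots,y_{k-2}$.
By (\ref{e:need}) the list has length $kq$. Deal it to $z_1,\ldots,z_q$, and add an arc to each $z_i$ from each of its $k$ hubs.
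The digraph is $k$-connected by Lemma~\ref{l:order}, with the $z_i$ and then the $y_i$ placed after the pieces of $H_m$.
The only heavy arcs go from ports to targets, so it is minimally $k$-connected.
It has $n \geq (2k+3)m$ nodes, and only the $2k+1+7m/k$ added nodes have out-degree $k$.
This is less than $4n/k^2$ when $m$ is large.

\subsection{The case $k=5$}

For $k=5$ the blocks alone have too few ports to meet the need (\ref{e:need}),
so we also use tight sets that are not contained in the area.

We first define a {\bf gadget} $\Ga$ on $38$ nodes.
It consists of nodes $a_1,\ldots,a_4$, blocks $B_1,B_2,B_3$, and the mirror images of these.
It is attached to ten distinct outside nodes: its out-neighbors $t_0,\ldots,t_4$ and its in-neighbors $t'_0,\ldots,t'_4$.
Let $p_j$ be a twin of $B_j$, and let $q_j$ be another node of $B_j$. The blocks are attached as follows,
where a number in parentheses is the number of arcs that the collector receives.

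\begin{center} \small
\begin{tabular}{|c|l|l|l|} \hline
{\em Block} & {\em Collectors}       & {\em Targets}      & {\em Feeders}
\\\hline\hline
$B_1$       & $a_1$ (4), $t_0$ (3)   & $a'_1,a'_2,a'_3$   & $a_1,a_2,a_3,a_4,p'_2$
\\\hline
$B_2$       & $a_2$ (5), $a_4$ (2)   & $a'_2,a'_3,a'_4$   & $a_1,a_3,a_4,p'_1,q'_2$
\\\hline
$B_3$       & $a_3$ (5), $a_4$ (2)   & $a'_2,a'_3,a'_4$   & $a_1,a_2,a_4,a'_1,q'_3$
\\\hline
\end{tabular}
\end{center}

The arcs from the primed feeders are $p'_2p_1$, $p'_1p_2$, $q'_2q_2$, $a'_1p_3$ and $q'_3q_3$;
the remaining feeders are matched arbitrarily.
Add the arc $a_1a_4$, the arcs $a_it_i$ for $1 \leq i \leq 4$, and the mirror images of all arcs.
The only mirror image that is a new arc with its head at an unprimed node of $\Ga$ is $p'_3a_1$.
Hence each $a_i$ has in-degree $5$. It also has out-degree $6$:
it sends one arc into each member of its row below.
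$$
\begin{array}{llll}
a_1: & t_1,\ a_4,\ B_1,\ B_2,\ B_3,\ B'_1 \hspace{1cm} & a_2: & t_2,\ B_1,\ B_3,\ B'_1,\ B'_2,\ B'_3 \\
a_3: & t_3,\ B_1,\ B_2,\ B'_1,\ B'_2,\ B'_3            & a_4: & t_4,\ B_1,\ B_2,\ B_3,\ B'_2,\ B'_3
\end{array}
$$

\begin{lemma} \label{l:gadget}
Every nonempty set $A \subs \Ga$ has at least five out-neighbors and at least five in-neighbors.
\end{lemma}
\begin{proof}
By the mirror it suffices to consider out-neighbors. Suppose that $\nu(A) \leq 4$.
By (\ref{e:block}) and Fact~\ref{f:nu}(b), we may assume that $A$ contains each of the six sets $B_j,B'_j$ that it meets.
Note that a path from $A \cup N(A)$ to a node $t_i$ contains a node of $N(A)$.
The following five paths are disjoint:
$$
\begin{array}{lll}
\pi_1=p'_2\,p_1\,t_0       \hspace{1cm} & \pi_2=q'_2\,q_2\,a_2\,t_2 \hspace{1cm} & \pi_3=p'_3\,a_1\,t_1 \\
\pi_4=q'_3\,q_3\,a_3\,t_3               & \pi_5=a'_1\,p_3\,a_4\,t_4              &
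\end{array}
$$
We exclude the nodes of $\Ga$ from $A$ in turn, each time by finding five nodes of $N(A)$.
\begin{enumerate}
\item
We have $a'_1,a'_3,a'_4 \in N(B'_2)$. So if $B'_2 \subs A$, then the five disjoint paths
$\pi_1$, $\pi_2$, $a'_4\pi_3$, $a'_3\pi_4$, $\pi_5$ start in $A \cup N(A)$.
If $B'_3 \subs A$, use instead $a'_4\pi_1$, $a'_2\pi_2$, $\pi_3$, $\pi_4$, $\pi_5$.
Thus $A$ avoids $B'_2 \cup B'_3$.
\item
Each of $a'_2,a'_3$ has five out-neighbors in $B'_2 \cup B'_3$.
The node $a'_4$ has four, and it also has an arc to the first node of $\pi_5$. Thus $A$ avoids $a'_2,a'_3,a'_4$.
\item
If $B'_1 \subs A$, then $N(A)$ contains $a'_2,a'_3,a'_4$ and meets the paths $\pi_5$ and $p_2\,a_2\,t_2$.
So $A$ avoids $B'_1$. If $a'_1 \in A$, then $N(A)$ contains four nodes of $B'_1$ and meets $\pi_5$.
Thus $A$ contains no primed node.
\item
If $B_j \subs A$, then $N(A)$ contains the three targets of $B_j$.
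Each of the two collectors contributes one more node, as it is either $t_0$ or a node $a_i$ with an arc to $t_i$.
Thus $A \subs \{a_1,\ldots,a_4\}$.
\end{enumerate}
But every $a_i$ has at least five out-neighbors outside $\{a_1,\ldots,a_4\}$, a contradiction.
\qed
\end{proof}

The digraph consists of two identical {\bf sides}.
A side has nodes $x_i,y_i$ and a copy $\Ga_i$ of the gadget for each $i \in \mathbb{Z}_5$.
The outside nodes of $\Ga_i$ are taken from its own side:
$$
t_0=x_i \ , \ \ \ t'_0=y_i \ , \ \ \ \ \ \ \ t_j=y_{i+j} \ , \ \ \ t'_j=x_{i+j} \ \ \ (1 \leq j \leq 4) \ .
$$
Within each side add the arcs $x_ix_{i \pm 1}$ and $y_iy_{i \pm 1}$.
Finally, add an arc from the node $x_i$ of each side to the node $y_i$ of the other side.
The resulting digraph has $400$ nodes, and setting $x'_i=y_i$ within each side extends the mirror to all of it.
Let $P$ consist of the nodes $x_i$ and the unprimed nodes of the gadgets.

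Each $x_i$ has in-degree $5$ and out-degree $7$, so (P1) holds.
Up to mirror images there are three kinds of arcs from $P$ to $P'$:
arcs from ports to targets, the arcs $a_jt_j$ of the gadgets, and arcs between the sides.
They satisfy (P2) with $X$ a block, a gadget, and a side, respectively.

It remains to prove (P3). Let {\bf column} $i$ consist of $x_i$, $y_i$ and $\Ga_i$ from both sides.
By Lemma~\ref{l:gadget}, the set of nodes reachable inside $\Ga_i$ from any one of its nodes has all of $t_0,\ldots,t_4$ as out-neighbors.
So every node of $\Ga_i$ reaches $x_i$ inside the column, and symmetrically it is reached from $y_i$.
Hence each column induces a strongly connected digraph.

Delete a set $Q$ of at most four nodes, and let $r$ be a column disjoint from $Q$.
The mirror preserves the columns, so it suffices to show that every remaining node $v$ reaches column $r$.
Every node $x_i$ is in this column or has an arc into it.
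So if $v$ does not reach column $r$, then the set $A$ of nodes reachable from $v$ contains no $x_i$.
Consequently $A$ lies in one side, and $\nu(A) \leq |Q| \leq 4$.
Add to $A$ every gadget that it meets; by Lemma~\ref{l:gadget} and Fact~\ref{f:nu}(b) we still have $\nu(A) \leq 4$.

Suppose that $A$ contains some $\Ga_i$. We show that $N(A)$ meets every column $j$.
If $\Ga_j \subs A$ then $x_j \in N(A)$. Otherwise $j \neq i$, so $y_j \in N(\Ga_i)$.
Then either $y_j \in N(A)$, or $y_j \in A$ and its three out-neighbors in $\Ga_j$ are in $N(A)$.
This gives $\nu(A) \geq 5$.
If $A$ contains no gadget, then it consists of nodes $y_j$.
A single such node has five out-neighbors, and two or more have at least six in the gadgets.
Both cases contradict $\nu(A) \leq 4$. So (P3) holds, and Theorem~\ref{t:main} is proved.

\end{document}
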